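# Signals of Detailed Balance Violation in Linear Gaussian Models: How Subtle Is Too Subtle?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary states that violate detailed balance carry probability angular momenta, but in a finite record these may be lost in the noise. We determine how much entropy $\Sigma$ a linear Gaussian model with $N$ variables must produce before the violation can be seen by any method. For one run much longer than $N$ relaxation times, the best detection probability that can be guaranteed at false alarm level $\delta$ tends to $\Phi(\Sigma/2N-z_\delta)$ for large $N$. It is attained by correlating the angular momenta of different stretches of the run. For arbitrary relaxation times this law fails: given three independent runs, the threshold is of exact order $N\sqrt{\ln N}$. Both thresholds lie far below the order $N^2$ required by the standard estimate of entropy production. The second rests on a dimension-free bound on entropy production in terms of filtered angular momenta.

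## I. Introduction

The history of a system in thermal equilibrium has the same statistics whether it is read forwards or backwards. Systems driven by their surroundings, from molecular motors to the tropical ocean, lose this symmetry. Detailed balance (DB) is violated, and probability circulates. The circulation may be weak, however, and an observer has only a finite record. How weak can it be and still be seen?

Zia [1] proposed to detect it through the probability angular momenta $\mathcal L_{\alpha\beta}$, which measure the area swept out per unit time in each coordinate plane [2–4]. He called a signal *subtle* when its mean is small compared with its fluctuations. For linear Gaussian models (LGMs) with two variables, he showed that an asymmetry in the histogram of $\mathcal L$ can still reveal such a signal. This criterion treats one plane at a time and comes with no error probabilities. Systems with many variables, and correlations at longer lags, were left for future work.

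Much is known about these statistics. The large deviations of the area were found in Ref. [5]. Strang [6] showed that, for a fixed system and a long run, a weighted norm of the area production matrix is optimal among linear observables. This norm is the entropy production rate. Frishman and Ronceray [7] found that its direct estimate is reliable once several $k_B$ have been dissipated per fitted coefficient, and an LGM has of order $N^2$ coefficients. Bhandari [8] removed the leading bias by taking the two factors in the norm from disjoint stretches of time. Other recent studies of detection concern concentration inequalities for currents [9], limited time resolution [10], and Gaussian fields [11]. To our knowledge, the dependence of the threshold on $N$, optimized over all tests, has not been determined.

We determine it in two settings. For a long run, we find the exact limiting power and show that angular momenta attain it. The threshold is then linear in $N$. This agrees with the statisticians' rule that detecting a shift in $d$ coefficients costs of order $\sqrt d$ [12], and our proof borrows the cross-product statistics and mixture arguments of that literature [12–14]. The new point is that the law holds for an unknown drift with any spread of time scales, and for runs far shorter than $N^2$ relaxation times. In the second setting, we make no assumption about relaxation times. The $\sqrt d$ rule then fails, by a factor of exactly $\sqrt{\ln N}$ up to constants.

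Section II sets up the problem, and Section III presents the tests and their optimality. Section IV gives examples, and Section V a summary and outlook. The proofs are in the Appendices.

## II. Linear Gaussian models and the problem of detection

An LGM is the stationary solution of

$$dx=-Fx\,dt+\sqrt{2D}\,dW,\qquad x\in\mathbb R^N,\quad N\ge2, \tag{1}$$

where $W$ is a standard Brownian motion, $D$ is positive definite, and the eigenvalues of $F$ have positive real parts. The covariance $C=\langle xx^T\rangle$ satisfies $FC=D+A$, with $A$ antisymmetric [1]. Writing $u\wedge v=uv^T-vu^T$, the matrix of probability angular momenta is

$$\mathcal L=\langle x\wedge dx\rangle/dt=2A .$$

It has $d=N(N-1)/2$ independent entries, and DB holds if and only if they all vanish.

A *run* is a continuous record of all the variables for a time $T$. Its quadratic variation determines $D$, so we choose variables in which $D=I$. The matrix $F$ is unknown. Equilibrium models are those with $F=F^T$.

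We write $\Gamma=C^{-1}$, and denote the Frobenius and operator norms by $\|\cdot\|$ and $\|\cdot\|_{\rm op}$. With $k_B=1$, the entropy production rate [6,7] and the mean entropy produced in a run are

$$\sigma=\operatorname{tr}(A^T\Gamma A)=\tfrac14\operatorname{tr}(\mathcal L^T\Gamma\mathcal L),\qquad \Sigma=\sigma T. \tag{2}$$

We call $\tau=\|C\|_{\rm op}$ the relaxation time. The symmetric part of $C^{-1/2}FC^{1/2}$ is $\Gamma\ge I/\tau$, so

$$\|C^{-1/2}e^{-Ft}C^{1/2}\|_{\rm op}\le e^{-t/\tau}. \tag{3}$$

A *test* is any rule which, given the data, decides whether to declare DB violated. The probability of this declaration is the *false alarm probability* for an equilibrium model, and the *power* otherwise. Finally, $\Phi$ is the standard normal distribution function, and $\Phi(z_\delta)=1-\delta$.

## III. Probability angular momenta as optimal signals

### A. A single long run

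Suppose we know that $\tau\le\tau_*$, and set

$$\rho=\frac{T}{N\tau_*},\qquad m=\lfloor\rho^{1/3}\rfloor .$$

Cut the run into $m+1$ equal segments. Let $\hat C$ be the time average of $xx^T$ over the first. From each of the others discard the initial fraction $1/m$, leaving $m$ blocks of length $\Delta$. Let $\Omega_k=\int x\wedge dx$ over block $k$, and define

$$\hat\sigma=\frac1{4m(m-1)\Delta^2}\sum_{j\ne k}\operatorname{tr}\big(\Omega_j^T\hat C^{-1}\Omega_k\big),\qquad Z=\frac{T\hat\sigma}{2N}. \tag{4}$$

This is an estimate of (2) with the terms $j=k$ left out, as in Refs. [8,13]. We declare DB violated when $Z>z_\delta$.

**Theorem 1.** *Let $N\to\infty$ and $\rho\to\infty$, at any relative rate, and fix $0<\delta<1$.*

*(a) For any sequence of LGMs with $\tau\le\tau_*$ and $\Sigma/N\to s<\infty$, the law of $Z$ converges to the normal law with mean $s/2$ and variance $1$. Thus the false alarm probability tends to $\delta$, and the power tends to*

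$$\Phi(s/2-z_\delta). \tag{5}$$

*If $\Sigma/N\to\infty$, the power tends to $1$.*

*(b) Consider any sequence of tests whose false alarm probability for the model $F=I/\tau_*$ is at most $\delta+o(1)$. For each $s<\infty$ there are LGMs with $\tau=\tau_*$ and $\Sigma=sN$ for which the power is at most $\Phi(s/2-z_\delta)+o(1)$.*

The proof is in Appendices B and C. To keep both kinds of error below 5%, one needs $\Sigma\simeq6.6N$. That is about $13/N$ per angular momentum. Part (b) covers every use of the data, including the full histograms of Ref. [1], so none of them improves on $Z$ in the worst case. Nothing is assumed about the fast time scales or the strength of the circulation.

### B. Angular momenta at a given time scale

If a run is not long enough to estimate $C$, the weight $\Gamma$ in (2) is unavailable. We replace it by a sum over time scales. For $\lambda>0$, introduce the high-pass filtered signal, its covariance and its angular momentum:

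$$Y(t)=\int_{-\infty}^te^{-\lambda(t-t')}dx(t'),\qquad C_\lambda=\langle YY^T\rangle,\qquad \mathcal L(\lambda)=\langle Y\wedge dx\rangle/dt. \tag{6}$$

In terms of the lagged asymmetry $\mathcal A(t)=\langle x(0)\wedge x(t)\rangle$ suggested in Ref. [1], we have $\mathcal L(\lambda)=-\int_0^\infty e^{-\lambda t}\mathcal A''(t)\,dt$. In particular, $\mathcal L(0^+)=\mathcal L$.

**Proposition.** *Every LGM satisfies*

$$\sigma\le\frac49\int_0^\infty\|\mathcal L(\lambda)\|^2\,d\lambda . \tag{7}$$

*Moreover, for any $\lambda_0>0$ and $J\ge1$, with $\lambda_j=2^j\lambda_0$,*

$$\sigma\le\lambda_0^2\operatorname{tr}C_{\lambda_0}+\frac{13}4\sum_{j=0}^J\lambda_j\|\mathcal L(\lambda_j)\|^2+\frac12\big\|C_{\lambda_J}^{-1/2}\mathcal L(\lambda_J)\big\|^2 . \tag{8}$$

The proof is in Appendix D. These are *upper* bounds on $\sigma$, with constants independent of $N$ and $F$. So entropy production must show up in the angular momenta at some scale, however non-normal $F$ may be. The first and last terms of (8) account for the scales slower than $\lambda_0$ and faster than $\lambda_J$.

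### C. Arbitrary relaxation times

Suppose that three independent runs are available. Let $\kappa$ be a large constant, let $J$ be the least integer with $2^J\ge\kappa N$, and put $\lambda_j=2^j/T$. From the first run, compute

$$y_j(t)=\int_0^te^{-\lambda_j(t-t')}dx(t'),\qquad \Omega_j=\int_0^Ty_j\wedge dx .$$

Primes denote the same quantities for the second run. Let $\hat C$ now be the time average of $y_Jy_J^T$ over the third. Corresponding to the terms of (8), we form

$$S_1=\sum_{j=0}^J\frac{\lambda_j}T\operatorname{tr}(\Omega_j^T\Omega_j'),\qquad S_2=\sum_{j=0}^J\frac{\lambda_j}T\big[y_j(T)\cdot y_j'(T)\big]^2,\qquad S_3=\frac1T\operatorname{tr}\big(\Omega_J^T\hat C^{-1}\Omega_J'\big). \tag{9}$$

We declare DB violated when $\max_i|S_i|>\kappa N\sqrt{\ln N}$.

**Theorem 2.** *Fix $0<\delta<1/2$.*

*(a) There are constants $\kappa$ and $c_1$, depending only on $\delta$, such that the following holds for all $N\ge2$ and $T>0$. The test has false alarm probability at most $\delta$ for every equilibrium LGM, and power at least $1-\delta$ for every LGM with*

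$$\Sigma\ge c_1N\sqrt{\ln N}.$$

*(b) For each $r\ge1$ there is a constant $c_2>0$, depending only on $\delta$ and $r$, such that the following holds for all large $N$ and all $T$. No test based on $r$ independent runs has both of these properties with $c_1$ replaced by $c_2$.*

The proof is in Appendices E and F. The origin of the logarithm is as follows. Between the rates $1/T$ and $N/T$ there are about $\log_2N$ octaves, in each of which a run holds too few cycles to estimate a covariance matrix. Each octave contributes noise of order $N$ to $S_1$, and these contributions add in quadrature. Part (b) shows that this loss cannot be avoided. With $r=1$, it also shows that Theorem 1 is false without some assumption on $\tau$.

## IV. Examples of subtle violations

### A. Many pairs of oscillators at two temperatures

Consider the coupled oscillators of Ref. [1], with spring constants $k,k_\times$ and bath temperatures $\theta_1,\theta_2$. They have $A_{12}=k_\times(\theta_1-\theta_2)/[2(k+k_\times)]$. For two variables and general $D$, Eq. (2) becomes $\sigma=A_{12}^2\operatorname{tr}F/\det D$. Each pair therefore produces entropy at the rate

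$$\sigma_1=\frac{k_\times^2(\theta_1-\theta_2)^2}{2(k+k_\times)\theta_1\theta_2}.$$

Take $N/2$ such pairs, observed through an unknown invertible linear mixture. Let $N$ be large and the temperatures close enough that $N\sigma_1\ll k$. By Theorem 1, both errors fall to 5% when $T\simeq13/\sigma_1$, which is independent of $N$. By contrast, the bias $2d/T$ of the direct estimate of $\sigma$ [7] falls below the signal only when $T>2(N-1)/\sigma_1$.

### B. A weak twist in every plane

Let $F=(I+A)/\tau$, with $A_{\alpha\beta}=\pm a$ for $\alpha<\beta$. Then $C=\tau I$ and $\Sigma=2da^2T/\tau$. In the regime of Theorem 1, with $\Sigma=sN$, each mean angular momentum lies only about $\sqrt{s/N}$ standard errors from zero. No single one is significant, yet $Z$ detects their combined effect. With random signs, these are the hardest models for Theorem 1.

### C. Driven pairs that mimic free diffusion

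Consider a confined variable $u$ that pushes a free one $v$:

$$du=-\gamma u\,dt+\sqrt2\,dW_1,\qquad dv=\gamma u\,dt+\sqrt2\,dW_2 . \tag{10}$$

When $u$ is stationary, the normalized velocity $(\dot u,\dot v)/\sqrt2$ has covariance $I+E_\gamma$. Here $I$ stands for white noise, and $E_\gamma$ has the kernel

$$E_\gamma(t-t')=\frac\gamma2e^{-\gamma|t-t'|}\begin{pmatrix}-1&-\operatorname{sgn}(t-t')\\ \operatorname{sgn}(t-t')&1\end{pmatrix}. \tag{11}$$

The trace vanishes at every lag. Hence the mean square displacement of the pair is exactly that of free diffusion.

Adding a force $-\epsilon v$ turns (10) into an LGM. It has $A_{12}=\gamma/(\gamma+\epsilon)$, and so $\sigma=\gamma^2/(\gamma+\epsilon)$, which tends to $\gamma$ as $\epsilon\to0$. Appendix F hides many such pairs, with rates spread over many octaves, in random directions of $\mathbb R^N$. Together they produce entropy of order $N\sqrt{\ln N}$, and no test can reliably tell the system from an equilibrium one.

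## V. Summary and Outlook

For linear Gaussian models, we have located the boundary between subtle violations of DB and undetectable ones. A long run must produce a few $k_B$ per variable, and the best power is given by (5). Without a bound on the relaxation time, the worst-case cost from three or any larger fixed number of runs is of order $N\sqrt{\ln N}$. In both settings, the optimal tests are built on probability angular momenta.

Several questions remain. (i) For a *single* run with arbitrary relaxation times, we have the lower bound $N\sqrt{\ln N}$ but no matching test. (ii) We have not determined the best constants in Theorem 2, or the crossover at $T\sim N\tau$. (iii) Our lower bounds apply *a fortiori* to sampled or partial records, but our tests assume linear forces and continuous observation of all variables. Removing these assumptions would bring the results closer to the climate data of Refs. [1,4].

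## Appendix A: Estimating a covariance matrix from one path

Throughout the Appendices, $c$ denotes positive absolute constants, which may change from line to line.

**Lemma.** *Let $z(t)$, $0\le t\le t_0$, be a centered Gaussian process in $\mathbb R^N$. Suppose that for every unit vector $v$, the covariance operator of $v\cdot z$ on $L^2[0,t_0]$ has norm at most $\theta$ and trace at most $4t_0$. Let $Q$ be the time average of $zz^T$. Then, with probability at least $1-2e^{-u}$,*

$$\|Q-\langle Q\rangle\|_{\rm op}\le c(\sqrt\epsilon+\epsilon),\qquad \epsilon=(N+u)\theta/t_0 .$$

*Proof.* We can write $v^TQv=\sum_ia_i\zeta_i^2$, with independent standard normal $\zeta_i$, $0\le a_i\le\theta/t_0$ and $\sum a_i\le4$. By Lemma 1 of Ref. [15], this sum deviates from its mean by more than $2(u'\sum a_i^2)^{1/2}+2u'\max a_i$ with probability at most $2e^{-u'}$. Apply this with $u'=u+N\ln9$ to a $1/4$-net of the unit sphere having at most $9^N$ points. The operator norm is at most twice the maximum over the net. ∎

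## Appendix B: The distribution of $Z$

We prove Theorem 1(a), in a basis where $\Gamma$ is diagonal with entries $\gamma_\alpha\ge1/\tau$.

**Decoupling the segments.** The discarded gaps have length $g=T/[m(m+1)]$, so $g/\tau\ge cNm$. By (3), the mutual information of $x(0)$ and $x(g)$ is at most $Ne^{-2g/\tau}$. Pinsker's inequality and the Markov property then show that the first segment and the $m$ blocks are independent, up to an error $m\sqrt Ne^{-g/\tau}\to0$ in total variation. We treat them as independent from now on.

Apply the Lemma to $z=\Gamma^{1/2}x$, with $\theta=2\tau$, $u=N$ and $t_0=T/(m+1)$. With probability tending to one,

$$(1-o(1))\,\Gamma\le\hat C^{-1}\le(1+o(1))\,\Gamma. \tag{B1}$$

We condition on such a $\hat C$.

**One block.** Define $X\in\mathbb R^d$ by

$$X_{\alpha\beta}=\sqrt{\frac{\gamma_\alpha+\gamma_\beta}{8\Delta}}\;\Omega_{\alpha\beta},\qquad\alpha<\beta .$$

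Since $\langle\Omega\rangle=2A\Delta$, its mean $\mu$ satisfies $|\mu|^2=\Delta\sigma/2$. We show that its covariance $V$ is close to the identity.

For antisymmetric $\Theta$, set $q=\operatorname{tr}(\Theta^T\Gamma\Theta)$ and $\theta_{\alpha\beta}=\sqrt{2\Delta(\gamma_\alpha+\gamma_\beta)}\,\Theta_{\alpha\beta}$. Then $|\theta|^2=2\Delta q$. Split $\Gamma\Theta$ into its antisymmetric part and its symmetric part $R$, which has zero diagonal. Using $F=(I+A)\Gamma$ and $x^T\Gamma\Theta\Gamma x=0$ in $\int x^T\Gamma\Theta\,dx$, we get

$$\theta\cdot X=\sqrt2\int x^T\Gamma\Theta\,dW-\int x^T\Gamma\Theta A\Gamma x\,dt-\tfrac12\big[x^TRx\big]_0^\Delta .$$

The first term has variance $2\Delta q$. In the second, $\|\Gamma^{1/2}\Theta A\Gamma^{1/2}\|^2\le q\sigma$. By Wick's theorem and (3), the autocovariance of the integrand is then at most $2q\sigma e^{-2|t|/\tau}$, so the variance of the integral is at most $2\Delta q\,\tau\sigma$. The third term has variance at most

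$$\operatorname{Var}(x^TRx)=\sum_{\alpha<\beta}\frac{(\gamma_\alpha-\gamma_\beta)^2}{\gamma_\alpha\gamma_\beta}\Theta_{\alpha\beta}^2\le\tau q .$$

Every $\theta\in\mathbb R^d$ arises in this way. Hence

$$\|V^{1/2}-I\|_{\rm op}\le\sqrt{\tau\sigma}+\sqrt{\tau/2\Delta}. \tag{B2}$$

Note that $\tau\sigma\le\Sigma/(N\rho)$ and $\tau/\Delta\to0$.

**Combining the blocks.** Write $\operatorname{tr}(\Omega_j^T\hat C^{-1}\Omega_k)=8\Delta\,X_j^TBX_k$ with $B$ symmetric. By (B1), $\|B-I\|_{\rm op}\to0$. With $\tilde X_k=X_k-\mu$,

$$Z=\frac{T}{N\Delta}\,\mu^TB\mu+\frac{2T}{Nm\Delta}\sum_k\mu^TB\tilde X_k+\frac{2T}{Nm(m-1)\Delta}\sum_{j<k}\tilde X_j^TB\tilde X_k .$$

Here $T/(m\Delta)\to1$. The first term is $(1+o(1))\Sigma/2N$. The other two have mean zero. The variance of the second is at most $c\Sigma\|V\|_{\rm op}/N^2$, and that of the third is $(1+o(1))\operatorname{tr}[(BV)^2]/d$.

If $\Sigma/N\to\infty$, then (B2) makes both standard deviations $o(\Sigma/N)$. Thus $Z\to\infty$ in probability.

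If $\Sigma/N\to s<\infty$, then $\|V-I\|_{\rm op}\to0$. The second term tends to zero in probability, and the third has variance tending to 1. We apply Theorem 1 of Hall [16]. For the degenerate kernel $h=\tilde X_1^TB\tilde X_2$, it gives asymptotic normality provided that

$$\frac{\operatorname{tr}[(BV)^4]+\langle h^4\rangle/m}{\langle h^2\rangle^2}\to0 .$$

Both $\operatorname{tr}[(BV)^4]$ and $\langle h^2\rangle$ are $(1+o(1))d$. Since $h$ has degree four in Gaussian variables, hypercontractivity [17] gives $\langle h^4\rangle\le3^8\langle h^2\rangle^2$. The condition holds because $d,m\to\infty$. ∎

## Appendix C: No test improves on $Z$

We prove Theorem 1(b). The case $s=0$ is trivial, so let $s>0$. Rescale so that $\tau_*=1$; then $T/N\to\infty$. Take $F=I+A$, with $A_{\alpha\beta}=\pm a$ for $\alpha<\beta$ and $2da^2T=sN$. All these models have $C=I$ and $\Sigma=sN$.

Choose the signs independently and uniformly. For unit vectors $u,v$, Hoeffding's inequality gives $\Pr(u^TAv>3a\sqrt N)\le e^{-9N/2}$. A union bound over pairs from a $1/4$-net shows that $\|A\|_{\rm op}\le6a\sqrt N$, except with probability $81^Ne^{-9N/2}\to0$. We condition the signs on this bound.

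By Girsanov's theorem, the likelihood ratio relative to $F=I$ is

$$L_A=\exp\Big(-\tfrac12\int Ax\cdot dx-\tfrac14\int|Ax|^2dt\Big).$$

Let $L$ be its average over $A$. For two sign patterns,

$$\langle L_AL_{A'}\rangle_0=\Big\langle\exp\int x^TQx\,dt\Big\rangle_{A+A'},\qquad Q=\tfrac14(A^TA'+A'^TA).$$

The generator of the model $F=I+A+A'$ has symmetric part $\nabla^2-x\cdot\nabla$ in $L^2$ of its stationary law. The Feynman–Kac bound [18] says that the average above is at most $e^{T\Lambda}$, where $\Lambda$ is the top eigenvalue of $\nabla^2-x\cdot\nabla+x^TQx$.

The eigenvalues $q_i$ of $Q$ obey $|q_i|\le18Na^2\to0$. The ground state is a Gaussian, and

$$\Lambda=\sum_i\frac{1-\sqrt{1-4q_i}}2\le\operatorname{tr}Q+4\operatorname{tr}Q^2 .$$

Now $\operatorname{tr}Q=\sum_{\alpha<\beta}A_{\alpha\beta}A'_{\alpha\beta}$, while

$$4T\operatorname{tr}Q^2\le T\|A\|_{\rm op}^2\|A'\|^2\le\frac{36s^2N^2}{(N-1)T}\to0 .$$

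Removing the conditioning costs a factor $1+o(1)$. With $\nu=s/2$, we obtain

$$\langle L^2\rangle_0\le(1+o(1))\cosh^d(Ta^2)\to e^{\nu^2}. \tag{C1}$$

Let $\zeta$ be standard normal, $\ell(z)=e^{\nu z-\nu^2/2}$ and $\ell_K=\min(\ell,K)$. By Appendix B, $Z$ converges in law to $\zeta$ under $F=I$, and to $\zeta+\nu$ under the mixture. Hence

$$\langle L\,\ell_K(Z)\rangle_0\to\langle\ell_K(\zeta+\nu)\rangle=\langle\ell(\zeta)\ell_K(\zeta)\rangle .$$

Since $\langle\ell(\zeta)^2\rangle=e^{\nu^2}$, Eq. (C1) gives

$$\limsup\big\langle[L-\ell_K(Z)]^2\big\rangle_0\le\big\langle[\ell(\zeta)-\ell_K(\zeta)]^2\big\rangle ,$$

which vanishes as $K\to\infty$.

Let $\varphi\in[0,1]$ be the probability that a test declares a violation, given the data. Its average power is $\langle L\varphi\rangle_0$. We have $\ell_K\varphi\le[\ell_K-\ell(z_\delta)]_++\ell(z_\delta)\varphi$. Letting $N\to\infty$ and then $K\to\infty$,

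$$\limsup\langle L\varphi\rangle_0\le\big\langle[\ell(\zeta)-\ell(z_\delta)]_+\big\rangle+\ell(z_\delta)\,\delta=\Phi(\nu-z_\delta).$$

Some sign pattern has power no greater than the average. ∎

## Appendix D: Filtered angular momenta and entropy production

We prove the Proposition. Set $\Lambda=\lambda C$, $H=I+\Lambda$ and $M=\mathcal L(\lambda)/2$.

**Stationary moments.** We have $dY=-\lambda Y\,dt+dx$. Itô's formula for $xY^T$ gives $(F+\lambda)\langle xY^T\rangle=I+A$. Therefore $\langle dx\,Y^T\rangle=-K\,dt$, where

$$K=(I+A)(H+A)^{-1}(I+A)=I+A-\Lambda+\Lambda(H+A)^{-1}\Lambda .$$

Thus $M$ is the antisymmetric part of $K$. Itô's formula for $YY^T$ shows that $I-\lambda C_\lambda$ is its symmetric part.

Introduce the commuting matrices

$$\tilde A=H^{-1/2}AH^{-1/2},\qquad U=-\tilde A^2\ge0,\qquad \phi=U(I+U)^{-1},\qquad B=\tilde A\phi .$$

Here $0\le\phi\le I$ and $B$ is antisymmetric. Also,

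$$(H+A)^{-1}=H^{-1/2}(I-\phi-\tilde A+B)H^{-1/2}.$$

Choose a basis in which $H$ is diagonal, with entries $h_\alpha=1/u_\alpha>1$. Then

$$M_{\alpha\beta}=A_{\alpha\beta}-(1-u_\alpha)(1-u_\beta)\big[A_{\alpha\beta}-\sqrt{h_\alpha h_\beta}\,B_{\alpha\beta}\big], \tag{D1}$$

$$\lambda C_\lambda=\Lambda H^{-1}+\Lambda H^{-1/2}\phi H^{-1/2}\Lambda . \tag{D2}$$

Since $\phi\le I$, Eq. (D2) gives $C_\lambda\le C$. In equilibrium it gives $C_\lambda=(F+\lambda)^{-1}$.

**The basic inequality.** Assume $A\ne0$, since otherwise there is nothing to prove. Put $a=\|H^{-1}A\|$ and $b^2=\operatorname{tr}(\Lambda U\phi)$. Then

$$\sum_{\alpha,\beta}(h_\beta-1)\tilde A_{\alpha\beta}B_{\alpha\beta}=b^2,\qquad \sum_{\alpha,\beta}(h_\beta-1)B_{\alpha\beta}^2=\operatorname{tr}(\Lambda U\phi^2)\le b^2 . \tag{D3}$$

Multiply (D1) by $u_\alpha A_{\alpha\beta}$ and sum over both indices:

$$\sum u_\alpha A_{\alpha\beta}M_{\alpha\beta}=\sum u_\alpha(u_\alpha+u_\beta-u_\alpha u_\beta)A_{\alpha\beta}^2+b^2-\sum u_\alpha(h_\beta-1)\tilde A_{\alpha\beta}B_{\alpha\beta}.$$

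The left side is at most $a\|M\|$. The first sum on the right is at least $a^2$. The last is at most $ab$, by the Cauchy–Schwarz inequality, (D3), and $(h_\beta-1)\tilde A_{\alpha\beta}^2\le A_{\alpha\beta}^2$. So $a\|M\|\ge a^2+b^2-ab$. The right side is at least $3a^2/4$ and at least $ab$, whence

$$a\le\tfrac43\|M\|,\qquad b\le\|M\| . \tag{D4}$$

Regard $a$ as a function of $\lambda$. It is decreasing, and direct integration gives

$$\int_0^\lambda a^2\,d\lambda'=\lambda\operatorname{tr}(A^TH^{-1}A),\qquad \int_\lambda^\infty a^2\,d\lambda'=\operatorname{tr}(A^T\Gamma H^{-1}A). \tag{D5}$$

The two integrals add up to $\sigma$. With (D4), this proves (7).

**Slow scales.** Since $U=\phi+U\phi$,

$$\operatorname{tr}(A^TH^{-1}A)=\operatorname{tr}(HU)=\operatorname{tr}U+\operatorname{tr}(\Lambda\phi)+b^2 .$$

We have $\operatorname{tr}U=\sum u_\alpha u_\beta A_{\alpha\beta}^2\le a^2$. Also $\Lambda=\Lambda H^{-1}+\Lambda^2H^{-1}$, so (D2) gives $\operatorname{tr}(\Lambda\phi)\le\lambda\operatorname{tr}C_\lambda$. By (D4),

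$$\operatorname{tr}(A^TH^{-1}A)\le3\|M\|^2+\lambda\operatorname{tr}C_\lambda . \tag{D6}$$

**Fast scales.** The entries of $\Gamma$ are $\gamma_\alpha=\lambda/(h_\alpha-1)$, so $\sqrt{\gamma_\alpha}(1-u_\alpha)\le\sqrt{\lambda u_\alpha}$. By (D1),

$$\sqrt{\gamma_\alpha}\,u_\alpha|A_{\alpha\beta}-M_{\alpha\beta}|\le\sqrt\lambda\,\Big(u_\alpha|A_{\alpha\beta}|+\sqrt{h_\beta-1}\,|B_{\alpha\beta}|\Big).$$

Using (D3) and $\Gamma\le C_\lambda^{-1}$, we find

$$\|\Gamma^{1/2}H^{-1}A\|\le\|C_\lambda^{-1/2}M\|+\sqrt\lambda\,(a+b).$$

Since $\Gamma H^{-1}=\Gamma H^{-2}+\lambda H^{-2}$, Eq. (D4) now gives

$$\operatorname{tr}(A^T\Gamma H^{-1}A)\le2\|C_\lambda^{-1/2}M\|^2+13\lambda\|M\|^2 . \tag{D7}$$

Finally, split $\sigma=\int_0^\infty a^2d\lambda$ at $\lambda_0,\dots,\lambda_J$. Bound the first piece by (D5) and (D6), and the last by (D5) and (D7). The piece from $\lambda_j$ to $\lambda_{j+1}$ is at most $\lambda_ja(\lambda_j)^2$, to which (D4) applies. Adding the pieces gives (8). ∎

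## Appendix E: The test based on three runs

We prove Theorem 2(a). For a given $\lambda$, the observed filter $y$ and the stationary filter $Y$ are related by $y(t)=Y(t)-e^{-\lambda t}Y(0)$. Their transfer functions differ by the factor $1-e^{-(\lambda+i\omega)t}$. Therefore

$$(1-e^{-\lambda t})^2\,C_\lambda\le\operatorname{Cov}y(t)\le4C_\lambda . \tag{E1}$$

The backward filter $\int_0^te^{-\lambda t'}dx(t')$ has the same covariance as $y(t)$.

### 1. False alarms

Diagonalize $F=F^T$, with eigenvalues $\gamma_\alpha$. The processes $w_\alpha=\dot x_\alpha/\sqrt2$ are independent. Their spectra are $\omega^2/(\omega^2+\gamma_\alpha^2)\le1$, so their covariance operators are at most the identity. Moreover,

$$(\Omega_j)_{\alpha\beta}=2\iint\Psi_j(t',t)\,w_\alpha(t')w_\beta(t)\,dt'dt,\qquad \Psi_j(t',t)=\operatorname{sgn}(t-t')\,e^{-\lambda_j|t-t'|}.$$

Entries belonging to different pairs $\alpha<\beta$ are centered and uncorrelated.

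*The statistic $S_1$.* For a fixed pair, the covariance matrix of the $(\Omega_j)_{\alpha\beta}$ is at most, as a quadratic form, four times the Gram matrix of the $\Psi_j$. That Gram matrix has entries between $0$ and $2T/(\lambda_j+\lambda_k)$. The Frobenius norm is monotone on positive matrices, so

$$\langle S_1^2\rangle\le cN^2\sum_{j,k}\frac{\lambda_j\lambda_k}{(\lambda_j+\lambda_k)^2}\le cN^2(J+1).$$

*The statistic $S_2$.* Since $\operatorname{Cov}y_j(T)\le I/\lambda_j$, we have $0\le\langle S_2\rangle\le N\sum_j2^{-j}\le2N$.

*The statistic $S_3$.* Let $\lambda=\lambda_J$, so that $C_\lambda=(F+\lambda)^{-1}$. The spectrum of $Y_\alpha$ is

$$\frac{2\omega^2}{(\omega^2+\gamma_\alpha^2)(\omega^2+\lambda^2)}\le\frac2{(\lambda+\gamma_\alpha)^2}.$$

Each component of $C_\lambda^{-1/2}Y$ thus has a covariance operator of norm at most $2/\lambda$. The corresponding norm for the correction $e^{-\lambda t}C_\lambda^{-1/2}Y(0)$ is at most $1/(2\lambda)$. So the Lemma applies to $z=C_\lambda^{-1/2}y$ with $\theta=5/\lambda$. By (E1), $\langle\hat C\rangle\ge(1-2/\lambda T)\,C_\lambda$. Since $\lambda T\ge\kappa N$, taking $\kappa$ large ensures that

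$$\hat C^{-1}\le2(F+\lambda) \tag{E2}$$

with probability at least $1-\delta/2$.

Next, $\int\Psi_J(t',t)\,dx_\alpha(t')$ is a forward filter minus a backward one. By (E1), its variance is at most $16/(\lambda+\gamma_\alpha)$. Since $w_\beta$ has covariance at most the identity,

$$\operatorname{Var}(\Omega_J)_{\alpha\beta}\le\frac{32T}{\lambda+\gamma_\alpha},$$

and the same holds with $\beta$ in place of $\alpha$. Normalize these $d$ entries to unit variance. On the event (E2), the bilinear form $S_3$ then has eigenvalues in $[0,128]$. Hence $\langle S_3^2\mid\hat C\rangle\le128^2d$.

Finally, $J+1\le\log_2(4\kappa N)$. By the Markov and Chebyshev inequalities, the false alarm probability is at most $\delta$ once $\kappa$ is large enough.

### 2. Power

Now let $F$ be arbitrary. Write $\bar\Omega_j=\langle\Omega_j\rangle$ and $C_j=C_{\lambda_j}$. The relation between $y$ and $Y$ gives

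$$T\mathcal L(\lambda_j)=\bar\Omega_j+R_j,\qquad R_j=\Big\langle Y(0)\wedge\int_0^Te^{-\lambda_jt}dx(t)\Big\rangle .$$

The two vectors in $R_j$ have covariances at most $C_j$ and $4C_j$. Thus $R_j=C_j^{1/2}\,\Xi\,C_j^{1/2}$ with $\|\Xi\|_{\rm op}\le4$. It follows that

$$\|R_j\|\le4\|C_j\|,\qquad\|C_j^{-1/2}R_j\|^2\le16\operatorname{tr}C_j .$$

Because $\lambda_jT\ge1$, we also have $\operatorname{tr}C_j/T\le N+(\lambda_j/T)\|C_j\|^2$. Independence of the runs and (E1) give

$$\langle S_1\rangle=\sum_j\frac{\lambda_j}T\|\bar\Omega_j\|^2,\qquad \langle S_2\rangle\ge(1-e^{-1})^4\sum_j\frac{\lambda_j}T\|C_j\|^2 .$$

Multiplying (8) by $T$ and inserting these estimates, we arrive at

$$\Sigma\le c\,\big(N+\langle S_1\rangle+\langle S_2\rangle+w\big),\qquad w=\frac1T\|C_J^{-1/2}\bar\Omega_J\|^2 .$$

For large $c_1$, one of $\langle S_1\rangle$, $\langle S_2\rangle$ and $w$ is therefore at least $c\Sigma$.

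To relate $w$ to $S_3$, let $w'=T^{-1}\operatorname{tr}(\bar\Omega_J^TC_J^{-1}\hat CC_J^{-1}\bar\Omega_J)$. The Cauchy–Schwarz inequality gives $\langle S_3\mid\hat C\rangle\ge w^2/w'$, and (E1) gives $\langle w'\rangle\le4w$. So $\langle S_3\mid\hat C\rangle\ge\delta w/8$ with probability at least $1-\delta/2$.

We finish with the Carbery–Wright inequality [19]: a polynomial $S$ of degree at most four in jointly Gaussian variables obeys

$$\Pr\big(|S|\le\epsilon\,\langle S^2\rangle^{1/2}\big)\le c\,\epsilon^{1/4}.$$

It extends to mean-square limits of such polynomials. It therefore applies to $S_1$, to $S_2$, and to $S_3$ given $\hat C$. Since $\langle S^2\rangle^{1/2}\ge\langle S\rangle$, the probability of missing the violation is at most

$$\frac\delta2+c\left(\frac{\kappa N\sqrt{\ln N}}{\delta\,\Sigma}\right)^{1/4}.$$

This is at most $\delta$ when $c_1$ is large enough. ∎

## Appendix F: Violations that cannot be detected

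We prove Theorem 2(b). Rescale so that $T=1$, and put $n=N-r$. We first compare two laws for the increments in $\mathbb R^n$, and then realize both by stationary LGMs in $\mathbb R^N$.

### 1. The construction

Let $k\sim\frac1{10}\log_2N$ be the number of powers of two in $[N^{0.8},N^{0.9}]$, and fix $0<b\le1$. For each such power $\gamma$, take $\lfloor bN/(\gamma\sqrt k)\rfloor$ independent pairs (10) with rate $\gamma$. Label all the rates $\gamma_i$. The pairs occupy $p\le4N^{0.2}$ coordinates, and

$$\sum_i\gamma_i=(1+o(1))\,bN\sqrt k. \tag{F1}$$

Let the other $n-p$ coordinates diffuse freely. Rotate the system by a Haar-distributed element of $O(n)$, the same in all $r$ runs. Let $L$ be the likelihood ratio of the resulting increments relative to free diffusion. We claim that

$$\limsup_{N\to\infty}\,\langle L^2\rangle_0\le e^{3r^2b^2/2}. \tag{F2}$$

### 2. The second moment

Let $E=\bigoplus_iE_{\gamma_i}$, acting on $L^2([0,1],\mathbb R^p)$. The Fourier symbol of (11) has eigenvalues $\pm\gamma/\sqrt{\gamma^2+\omega^2}$. A function supported in $[0,1]$ has at most a fraction $1/\pi$ of its energy in $|\omega|\le1$. Hence $\|E\|_{\rm op}\le1-cN^{-2}$.

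Consider centered Gaussian laws with covariances $I+E_1$ and $I+E_2$, where $E_1,E_2$ are Hilbert–Schmidt with operator norms below 1. A Gaussian integral shows that their likelihood ratios relative to covariance $I$ obey $\langle L_1L_2\rangle_0=\det(I-E_1E_2)^{-1/2}$. Applying this to two independent rotations,

$$\langle L^2\rangle_0=\big\langle\det(I-S)^{-r/2}\big\rangle_G,\qquad S=EGEG^T, \tag{F3}$$

where $G$ is the $p\times p$ corner of a Haar-distributed element of $O(n)$.

By Chapter 7 of Ref. [20], $G$ has density $c_{n,p}\det(I-G^TG)^{n'/2}$ on $\|G\|_{\rm op}<1$, where $n'=n-2p-1$. In terms of Euler's gamma function,

$$c_{n,p}=\pi^{-p^2/2}\prod_{i=0}^{p-1}\frac{\Gamma\big((n-i)/2\big)}{\Gamma\big((n-p-i)/2\big)}\le\Big(\frac n{2\pi}\Big)^{p^2/2}.$$

This density is at most $(n/n')^{p^2/2}$ times that of independent normal entries with variance $1/n'$. The factor tends to 1, because $p^3/n\to0$.

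By (11), the squared Hilbert–Schmidt norm of $E_\gamma$ is at most $\gamma$. Those of $EG$ and $EG^T$ are therefore at most $N^{0.9}\|G\|^2$. With $\|\cdot\|_1$ the trace norm,

$$\|S\|_1\le N^{0.9}\|G\|^2,\qquad\|S\|_{\rm op}\le\min\big(\|G\|^2,\;1-cN^{-2}\big).$$

The moduli of the eigenvalues of $S$ are at most $\|S\|_{\rm op}$, and they sum to at most $\|S\|_1$. We split the average (F3) into two regions.

*Large $G$.* In all cases, $-\ln\det(I-S)\le cN^{0.9}(\ln N)\|G\|^2$. For large $N$, the integrand of (F3) is thus at most $e^{n'\|G\|^2/8}$. The region $\|G\|^2>N^{-1/2}$ contributes at most

$$(1+o(1))\,e^{-n'/(8\sqrt N)}\,2^{p^2/2}\to0 .$$

*Small $G$.* If $\|G\|^2\le N^{-1/2}$, then

$$-\ln\det(I-S)\le\operatorname{tr}S+\|S\|_{\rm op}\|S\|_1\le\operatorname{tr}S+N^{-0.1}.$$

Let $g^{ij}$ be the $2\times2$ block of $G$ that joins pairs $i$ and $j$. Inserting (11), the terms odd in $t-t'$ integrate to zero, and

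$$\operatorname{tr}S=\sum_{i,j}I_{ij}\Big[(g^{ij}_{11}+g^{ij}_{22})^2-(g^{ij}_{12}+g^{ij}_{21})^2\Big],$$

$$I_{ij}=\frac{\gamma_i\gamma_j}4\iint e^{-(\gamma_i+\gamma_j)|t-t'|}\,dt\,dt'\le\frac{\gamma_i\gamma_j}{2(\gamma_i+\gamma_j)} .$$

For independent normal entries, the average of $e^{r\operatorname{tr}S/2}$ is

$$\prod_{i,j}\Big(1-\frac{4r^2I_{ij}^2}{n'^2}\Big)^{-1/2}=\exp\Big[(2+o(1))\frac{r^2}{N^2}\sum_{i,j}I_{ij}^2\Big],$$

since $\max I_{ij}=o(N)$. Grouping the pairs by their rates $\gamma$ and $\gamma'$,

$$\sum_{i,j}I_{ij}^2\le\frac{b^2N^2}{4k}\sum_{\gamma,\gamma'}\frac{\gamma\gamma'}{(\gamma+\gamma')^2}\le\frac34b^2N^2 .$$

This proves (F2).

### 3. Stationary models and their initial points

Now fix $N$. Add a restoring force of strength $\epsilon$ to each $v$ and to each free coordinate. This gives an LGM with drift matrix $F_1$. Its equilibrium counterpart is $F_0=\epsilon I_n$.

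The added drift has mean square $O(\epsilon)$. By Girsanov's theorem and Pinsker's inequality, the increments of both models converge in total variation, as $\epsilon\to0$, to those considered above. By Section IV C, the entropy produced by $F_1$ tends to $\sum_i\gamma_i$.

It remains to hide the initial points, which the observer also sees. For $F_*=F_0$ or $F_1$, append $r$ independent slow variables:

$$F=\eta I_r\oplus F_* .$$

Rotate this model by a Haar-distributed $O\in O(N)$. Neither step changes $\Sigma$, and the models built on $F_0$ are in equilibrium.

Before the rotation, the initial points of the $r$ runs form the $N\times r$ matrix

$$X=\begin{pmatrix}\eta^{-1/2}g\\ \xi\end{pmatrix},$$

where $g$ is an $r\times r$ standard normal matrix, independent of $\xi$. Invariance of Haar measure lets us apply any $X$-dependent orthogonal matrix $U$ before $O$, without changing the law of the data. Choose $U$ so that

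$$UX=\begin{pmatrix}(X^TX)^{1/2}\\0\end{pmatrix},\qquad U\to Q^T\oplus I_n\quad(\eta\to0),$$

where $Q=g(g^Tg)^{-1/2}$. This is possible because the columns of $X(X^TX)^{-1/2}$ are orthonormal and converge to those of $Q$, padded with zeros.

Given $g$ and $\xi$, the rotated increments obey a linear stochastic equation. Its drift matrix is $UFU^T\to0\oplus F_*$, and its constant drifts are the columns of $-UFX$, which tend to those of $(0;\,-F_*\xi)$. By Girsanov's theorem, these increments converge in total variation to free diffusion in the first $r$ coordinates, together with the increments of $F_*$ started from $\xi$. This limit does not depend on $g$.

Also, given $\xi$, the matrix $\eta X^TX=g^Tg+\eta\,\xi^T\xi$ is a translate of a Wishart matrix, which has a density. Its law converges in total variation to the Wishart law, which does not depend on $\xi$.

Thus, up to a total variation error that vanishes with $\eta$, the data are a function of four independent objects: a Wishart matrix, free diffusion in $r$ coordinates, the rotation $O$, and the stationary increments of $F_*$. The function and the first three laws are the same for $F_0$ and $F_1$. We may also replace $O$ by $O(I_r\oplus O')$, with $O'$ an independent Haar element of $O(n)$. This rotates the increments of $F_*$ and leaves the initial points fixed.

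Taking $\epsilon$ and then $\eta$ small enough, we conclude from (F2) that the two mixtures of LGMs are within total variation distance

$$\tfrac12\big(e^{3r^2b^2/2}-1\big)^{1/2}+o(1).$$

Choose $b$ so that the first term is less than $1-2\delta$. A test with false alarm probability at most $\delta$ on every model of the first mixture then has power less than $1-\delta$ on some model of the second. By (F1), every model of the second has $\Sigma\ge c\,bN\sqrt{\ln N}$. ∎

## References

1. R. K. P. Zia, Signals of detailed balance violation in nonequilibrium stationary states: subtle, manifest, and extraordinary, arXiv:2402.14738 (2024).
2. K. Tomita and H. Tomita, Irreversible circulation of fluctuation, *Prog. Theor. Phys.* **51**, 1731 (1974).
3. A. Ghanta, J. C. Neu and S. Teitsworth, Fluctuation loops in noise-driven linear dynamical systems, *Phys. Rev. E* **95**, 032128 (2017).
4. J. B. Weiss, B. Fox-Kemper, D. Mandal, A. D. Nelson and R. K. P. Zia, Nonequilibrium oscillations, probability angular momentum, and the climate system, *J. Stat. Phys.* **179**, 1010 (2020).
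5. J. du Buisson, T. D. P. Mnyulwa and H. Touchette, Large deviations of the stochastic area for linear diffusions, arXiv:2307.06245 (2023).
6. A. Strang, A theoretical review of area production rates as test statistics for detecting nonequilibrium dynamics in Ornstein–Uhlenbeck processes, arXiv:2411.07613 (2024).
7. A. Frishman and P. Ronceray, Learning force fields from stochastic trajectories, *Phys. Rev. X* **10**, 021009 (2020).
8. A. Bhandari, Measuring the arrow of time: identification, estimation, and inference for directional structure in multivariate time series, arXiv:2608.13431 (2026).
9. R. Bebon and A. Godec, Thermodynamic concentration inequalities: controlling uncertainty in finite-time and small-sample thermodynamic inference, arXiv:2609.04162 (2026).
10. M. Aznagulov, The spectral cost of detecting nonequilibrium at finite temporal resolution, arXiv:2609.37205 (2026).
11. Detecting the arrow of time in Gaussian random fields near criticality, arXiv:2612.50538.
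12. Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models* (Springer, 2003).
13. S. X. Chen and Y.-L. Qin, A two-sample test for high-dimensional data with applications to gene-set testing, *Ann. Statist.* **38**, 808 (2010).
14. T. T. Cai and Z. Ma, Optimal hypothesis testing for high dimensional covariance matrices, *Bernoulli* **19**, 2359 (2013).
15. B. Laurent and P. Massart, Adaptive estimation of a quadratic functional by model selection, *Ann. Statist.* **28**, 1302 (2000).
16. P. Hall, Central limit theorem for integrated square error of multivariate nonparametric density estimators, *J. Multivariate Anal.* **14**, 1 (1984).
17. S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 5.
18. L. Wu, A deviation inequality for non-reversible Markov processes, *Ann. Inst. H. Poincaré Probab. Statist.* **36**, 435 (2000).
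19. A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* **8**, 233 (2001), Theorem 8.
20. M. L. Eaton, *Group Invariance Applications in Statistics* (Institute of Mathematical Statistics, 1989).
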